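# Uniqueness of the Axial $p$-wave Superfluid in a Rydberg-Dressed Fermi Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the mean-field phase diagram of a three-dimensional Rydberg-dressed Fermi gas with a soft-core attraction of depth $V_0$ and radius $R_c$. All odd partial waves are kept, and no ansatz is made for the gap. For $R_ck_F\le1.2$ and $MR_c^2V_0\le10$, which includes every coupling too weak to bind two atoms, we prove that the superfluid is axial ($p_x+ip_y$) at all temperatures below $T_c$. It is unique up to rotations and gauge transformations, and there are no metastable states. The same holds at any density if the coupling is weak enough. The polar and axi-planar phases and the tricritical point reported earlier are therefore absent in these regimes. The proof uses the rotational zero modes to find a symmetry axis, and the Borsuk–Ulam theorem to remove the one negative direction of the pairing operator.

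***Introduction:*** Identical fermions must pair with odd angular momentum, and the form of the pair determines the topology of the superfluid [1,2]. Rydberg dressing supplies an attraction whose range is comparable to the particle spacing [3], so it is a natural setting for such pairing. Xiong, Jen and Wang [4] solved the three-dimensional gap equation for this system numerically in the $p$-wave channel. They reported polar ($p_z$), axial ($p_x+ip_y$) and axi-planar ($p_x+i\beta_pp_y$) phases, meeting at a tricritical point near $R_ck_F=1$.

Earlier analytic results do not decide whether this diagram is correct. The axial state is known to win when pairing is confined to one harmonic on the Fermi surface [1], and across a $p$-wave resonance described by three order-parameter components [5,6]. In two dimensions, Jensen's inequality favors chiral states within a two-dimensional representation [7]. Here the gap is an unknown function of all three momentum components. For such functions, rigorous BCS theory [8] gives a Ginzburg–Landau description near $T_c$ [9], and uniqueness theorems based on positivity of the pairing operator [10,11]. That positivity fails whenever $|\Delta_{\mathbf k}|$ is anisotropic [10], and Ref. [11] leaves nonzero angular momentum in three dimensions open for this reason.

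In this paper we show that positivity can be replaced by a weaker condition: the pairing operator may have one negative direction. This condition forces a locally stable gap to be axial and to be the unique global minimum. We then verify it analytically, at finite coupling and at every temperature. No numerical solution of the gap equation is used.

***Interaction between Rydberg-dressed fermions:*** We study the model of Ref. [4], homogeneous BCS theory for atoms of mass $M$ with the potential $-V_0/[1+(r/R_c)^6]$. We set $\hbar=k_B=1$ and measure lengths in $R_c$ and energies in $1/(2MR_c^2)$. Then
$$
\xi=k^2-\mu,\qquad V(r)=-2g\,w(r),\qquad w(r)=\frac1{1+r^6},\qquad g=MR_c^2V_0. \tag{1}
$$
The coupling $\alpha$ of Ref. [4] is related to $g$ by $g=(2\pi)^3\alpha(R_ck_F)^2$. The density is $k_F^3/6\pi^2$. We write $\int_{\mathbf k}=\int d^3k/(2\pi)^3$, and $k_\mu=\sqrt\mu$ when $\mu>0$.

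Two atoms bind if $-\partial_r^2+2/r^2-gw$ has a negative eigenvalue. The trial function $y=r^2/(1+r^3)$ gives
$$
\int_0^\infty(y'^2+2y^2/r^2)\,dr=1,\qquad \int_0^\infty wy^2dr=\frac{\pi}{18\sqrt3}.
$$
A bound state therefore exists for $g>9.93$. The regime without a bound state, to which Ref. [4] restricts itself, lies inside $g\le10$.

***Order parameter and stability:*** Let $\mathcal H$ be the Hilbert space of odd complex functions $\Delta_{\mathbf k}$ with norm
$$
\|\Delta\|^2=\int\frac{|\check\Delta(\mathbf r)|^2}{w(r)}\,d^3r,
$$
where $\check\Delta$ is the inverse Fourier transform. The BCS grand potential per volume, relative to the normal state, is $F/4g$, where
$$
F(\Delta)=\|\Delta\|^2-g\int_{\mathbf k}\int_0^{|\Delta_{\mathbf k}|^2}u(\xi^2+s)\,ds,\qquad u(y)=\frac{\tanh(\sqrt y/2T)}{\sqrt y}. \tag{2}
$$
At $T=0$ the hyperbolic tangent is replaced by 1. We call $\Delta$ *stable* if it is a local minimum of $F$ in $\mathcal H$ at fixed $\mu$. We call it *axial* if, after a rotation and a gauge transformation,
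$$
\Delta_{\mathbf k}=f(k_\perp,k_z)\,e^{i\varphi},\qquad f\text{ real and even in }k_z, \tag{3}
$$
where $\varphi$ is the azimuth of $\mathbf k$.

For a given $\Delta$, put $E^2=\xi^2+|\Delta|^2$ and $U=u(E^2)$. The occupation numbers are $n_{\mathbf k}=(1-\xi U)/2$. Define the pairing operator $B$ on $\mathcal H$ by
$$
\langle\delta,B\delta\rangle=b(\delta)\equiv g\int_{\mathbf k}U|\delta|^2. \tag{4}
$$
The gap equation is $B\Delta=\Delta$.

***Quantum phase diagram:*** Our main result is the following.

**Theorem.** *Let $T\ge0$.*

*(i) For all $g>0$ and all $\mu$, a nonzero gap that is real up to a constant phase is unstable.*

*(ii) Let $g\le10$, and let $\Delta$ be a stable state whose density satisfies $R_ck_F\le1.2$. Then $\Delta$ is either zero or axial. It is the global minimum of $F$, unique up to rotations and gauge transformations. The same holds at any density if $\mu\le0$ and $g\le16$.*

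*(iii) For every $K$ there is $g_0(K)>0$, independent of $T$, such that the conclusion of (ii) holds for $R_ck_F\le K$ and $g\le g_0(K)$.*

*For each density with $R_ck_F\le1.2$ and $g\le10$, or as in (iii), the minimum of the BCS free energy at fixed density is also unique up to these symmetries, and is normal or axial.*

Four remarks relate this to Ref. [4].

1. Part (ii) covers $\alpha\le0.040/(R_ck_F)^2$. It contains the whole regime without a bound state for $R_ck_F\le1.2$, including the reported location of the tricritical point.
2. Part (i) excludes a polar phase for all parameters. Its proof is the Jensen argument of Ref. [7], carried over to three dimensions. The new content is in (ii) and (iii).
3. The proofs apply unchanged if $\mathcal H$ is restricted to $l=1$, as in Ref. [4]. The mixing parameter $\beta_p$ then equals $\pm1$ at every momentum, so the disagreement is not caused by the higher partial waves.
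4. Two inequivalent minima never coexist in these regimes, so there is no first-order transition.

Parts (ii) and (iii) rest on the following spectral condition.

**Condition (S).** *There is a nonzero radial function $\eta$, with $\int w|\eta|^2d^3r<\infty$, such that $\sup b(\delta)/\|\delta\|^2<1$ on*
$$
\mathcal N=\Big\{\delta\in\mathcal H:\ \int\eta(r)Y^*_{1m}(\hat r)\,\check\delta(\mathbf r)\,d^3r=0,\quad m=0,\pm1\Big\}.
$$

**Proposition.** *A nonzero stable state satisfying (S) is axial. It is the global minimum of $F$, unique up to rotations and gauge transformations.*

The mechanism is as follows. By (S), $B$ has at most three eigenvalues $\ge1$. Two eigenvectors are $\Delta$ and $\Delta^*$, which leaves one negative direction $\chi$ of $1-B$. Concavity in $|\Delta|^2$ shows that no gap orthogonal to $\chi$ has lower energy. Orthogonality to $\chi$ imposes two real conditions, while there are three rotation generators. Some rotation of $\Delta$ therefore stays orthogonal to $\chi$, and it turns out to be a symmetry. The Borsuk–Ulam theorem then rotates an arbitrary competitor into $\chi^\perp$.

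Symmetry from low Morse index, with a direction chosen by Borsuk–Ulam, is known for elliptic equations [12]. A selected axis also appears in recent work on $Q$-tensors [13]. The argument here needs no maximum principle, which matters because the Fourier transform of $w$ changes sign.

The Proposition is proved in Sec. B of the Supplementary Material, and (S) is verified in Secs. C–E.

***Transition temperature:*** A stable normal state is always the unique global minimum (Sec. A; compare Ref. [8]). The onset of pairing is therefore given by the linearized gap equation. Its partial-wave kernels are
$$
W_l(k,k')=\int_0^\infty r^2w\,j_l(kr)j_l(k'r)\,dr.
$$
The Bessel recurrences give the Lommel-type identity
$$
(2l+3)\,\partial_r\big[r\,j_{l+1}(kr)j_{l+1}(k'r)\big]=kk'r^2\big[j_l(kr)j_l(k'r)-j_{l+2}(kr)j_{l+2}(k'r)\big].
$$
Integrating by parts,
$$
W_l-W_{l+2}=(2l+3)\int_0^\infty(-w')\,r\,\frac{j_{l+1}(kr)}{k}\,\frac{j_{l+1}(k'r)}{k'}\,dr. \tag{5}
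$$
Since $w$ decreases, the right side is a positive semidefinite kernel with a strictly positive diagonal. The $p$-wave channel thus leads at every density and coupling. At given $\mu$, $T_c$ is exactly the highest temperature at which
$$
\Delta(k)=\frac{2g}{\pi}\int_0^\infty k'^2\,W_1(k,k')\,\frac{\tanh(\xi'/2T)}{\xi'}\,\Delta(k')\,dk' \tag{6}
$$
has a nonzero solution. The $p$-wave truncation used for $T_c$ in Ref. [4] therefore involves no error.

***Discussion:*** The gap (3) vanishes on its axis and winds once around it. For $\mu>0$ the quasiparticle spectrum therefore has point nodes at $\pm k_\mu\hat z$. For $\mu<0$ it is fully gapped. Changing the density or the dressing strength within the range of the Theorem does not change the pairing symmetry.

The result has three limits. First, it concerns homogeneous BCS theory without Hartree–Fock or fluctuation corrections, as does Ref. [4]. Second, for $\mu>0$ and $g>10$ we prove only part (i). This leaves open a corner of the window $\alpha<0.04$, $R_ck_F<1.2$ quoted in Ref. [4], but two atoms are bound throughout that corner. Third, $g_0(K)$ is not explicit. At the $^6$Li parameters of Ref. [4], where $R_ck_F\approx2.9$, we exclude the polar state but have not verified (S).

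***Summary:*** For $R_ck_F\le1.2$ and all couplings up to and slightly beyond the two-body threshold, the BCS phase diagram of the Rydberg-dressed gas has a single superfluid phase. This phase is axial, unique up to symmetry, and has no metastable competitor at any temperature. At weak coupling the same is true at every density.

---

# Supplementary Material

## A: Stable states and the passage to fixed density

A homogeneous BCS state with occupations $n_{\mathbf k}$, odd pair amplitude $\psi_{\mathbf k}$ and entropy density $S$ has grand potential
$$
\int_{\mathbf k}\xi\,n_{\mathbf k}-TS-g\int w|\check\psi|^2d^3r.
$$
The last term equals $\min_\Delta\big[\|\Delta\|^2/4g-\mathrm{Re}\int_{\mathbf k}\Delta^*\psi\big]$. Minimizing over the state first gives Eq. (2), with $n_{\mathbf k}=(1-\xi U)/2$ and $\psi=U\Delta/2$. The minimizers of the two problems thus correspond.

Since $w\le1$, we have $\int_{\mathbf k}|\delta|^2\le\|\delta\|^2$. Since $\int(1+r^2)w\,d^3r<\infty$, every $\delta\in\mathcal H$ is bounded and Lipschitz, with constants at most $C\|\delta\|$.

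**Pointwise bounds.** The function $u$ is strictly decreasing, and
$$
u(y)\le y^{-1/2},\qquad |u'|\le u^3/2. \tag{A1}
$$
The second bound follows from $\tanh z-z\,\mathrm{sech}^2z\le\tanh^3z$.

Define $\tilde U=U+|\Delta|^2u'(E^2)$ and $x=|\xi|U\le1$. Since $U^2|\Delta|^2\le1-x^2$, Eq. (A1) gives $\tilde U\ge U(1+x^2)/2$. For $\xi>0$ we have $x=1-2n_{\mathbf k}$, and $x(1+x^2)/2\ge2x-1$. Hence
$$
\tilde U\ge U/2\ \text{ everywhere},\qquad \tilde U\ge\frac{(1-4n_{\mathbf k})_+}{\xi}\ \text{ for }\xi>0. \tag{A2}
$$

**Consequences of stability.** Let $\Delta$ be stable. Up to a constant, the inner integral in Eq. (2) is $4T\ln\cosh(E/2T)$, or $2E$ at $T=0$. It is convex in $\Delta_{\mathbf k}\in\mathbb C$ and strictly concave in $|\Delta_{\mathbf k}|^2$.

Average $F(\Delta+te^{i\omega}\delta)\ge F(\Delta)$ over $\omega$. By convexity the averaged increment of the inner integral is nonnegative. Divided by $t^2$, it tends to $\tilde U|\delta|^2$ almost everywhere. Fatou's lemma gives
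$$
g\int_{\mathbf k}\tilde U|\delta|^2\le\|\delta\|^2\qquad\text{for all }\delta\in\mathcal H. \tag{A3}
$$
In particular $0\le B\le2$, also at $T=0$.

Convexity also gives, for small real $t$,
$$
0\le F(\Delta+t\delta)-F(\Delta)\le2t\,\mathrm{Re}\langle\delta,(1-B)\Delta\rangle+t^2\|\delta\|^2 .
$$
Thus $B\Delta=\Delta$. Since $B$ commutes with complex conjugation, $B\Delta^*=\Delta^*$ as well.

Strict concavity now yields, for every $\Delta'\in\mathcal H$,
$$
F(\Delta')-F(\Delta)=\langle\Delta',(1-B)\Delta'\rangle+\mathcal R(\Delta'), \tag{A4}
$$
where $\mathcal R\ge0$, with equality only if $|\Delta'|=|\Delta|$ everywhere.

If $\Delta=0$ is stable, then $\tilde U=U$ and $B\le1$. By Eq. (A4) it is the unique global minimum.

**Proof of part (i).** By the Borsuk–Ulam theorem, a continuous odd map $S^2\to\mathbb C$ has a zero. So a nonzero $\Delta\in\mathcal H$ cannot have a radial modulus.

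Let $\Delta\ne0$ be real, and choose a rotated copy $\Delta_1$ with $|\Delta_1|\ne|\Delta|$. The gap $\Delta\cos t+i\Delta_1\sin t$ has the same norm as $\Delta$. Its squared modulus is $\Delta^2\cos^2t+\Delta_1^2\sin^2t$. By strict concavity it has lower $F$ for all $0<t<\pi/2$. This holds for every $\mu$ at once, so it survives the Legendre transformation to fixed density. ∎

**Fixed density.** For large $Q$, the region $k>Q$ contributes $O(\|\Delta\|^2/Q^2)$ to the second term of Eq. (2). The region $k<Q$ contributes $O(\|\Delta\|)$, so $F$ is coercive. For $\xi>0$, Eq. (A1) bounds $n_{\mathbf k}$ by the Fermi function plus $|\Delta|^2/4\xi^2$. Weak convergence in $\mathcal H$ implies bounded pointwise convergence.

It follows that global minima exist. It also follows that minima at $\mu_j\to\mu$ have a subsequence converging weakly to a minimum at $\mu$, with converging densities.

As $\mu\to-\infty$, the minimum is $\Delta=0$ and its density tends to zero. For $\mu>0$ we have $n_{\mathbf k}\ge1/2$ inside $k<k_\mu$, so
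$$
k_\mu^3\le2k_F^3. \tag{A5}
$$

Fix a density $n$ in the range of the Theorem. Let $\mu_*$ be the supremum of those $\mu$ that admit a minimum of density at most $n$. At $\mu_*$ there is one minimum of density $\le n$ and one of density $\ge n$. By part (ii) or (iii), the first is unique up to symmetry, so both have density $n$. This state minimizes the free energy at density $n$. Any other such minimizer also minimizes the grand potential at $\mu_*$, and is therefore equivalent to it. This proves the last statement of the Theorem from (ii) and (iii).

## B: From the spectral condition to symmetry and uniqueness

We prove the Proposition. Let $\Delta\ne0$ be stable, and suppose $b\le(1-\epsilon)\|\cdot\|^2$ on $\mathcal N$.

**Step 1: the spectrum of $B$.** Let $\mathcal E$ be the spectral subspace of $B$ for $(1-\epsilon,2]$. It meets $\mathcal N$ only in 0. The three functionals defining $\mathcal N$ therefore map $\mathcal E$ injectively into $\mathbb C^3$.

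By part (i), $\Delta$ and $\Delta^*$ are linearly independent. Their span $\mathcal K$ lies in $\mathcal E$.

The operator $B$ must have spectrum above 1, as observed in Ref. [10]. Otherwise Eq. (A4), applied to the rotated copies of $\Delta$, would make $|\Delta|$ radial.

Hence $\mathcal E=\mathcal K\oplus\mathbb C\chi$, where $\chi$ is a real eigenvector with a simple eigenvalue above 1. On $\chi^\perp$ we have $1-B\ge0$, with kernel $\mathcal K$. Equation (A4) gives
$$
\Delta'\perp\chi\ \Longrightarrow\ F(\Delta')\ge F(\Delta),\quad\text{with equality only if }\Delta'\in\mathcal K\text{ and }|\Delta'|=|\Delta|. \tag{B1}
$$

**Step 2: a symmetry axis.** The gap equation says $\check\Delta=2gw\check\psi$, with $|\psi|\le\min(1/2,|\Delta|/2|\xi|)$. Thus $\nabla\check\psi\in L^2$. Let $\mathbf L=\mathbf r\times\nabla$. Then
$$
\|\mathbf L\Delta\|^2\le4g^2\sup(r^2w)\int|\nabla\check\psi|^2d^3r<\infty,
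$$
so the rotations of $\Delta$ are differentiable in $\mathcal H$.

The equation $\langle\chi,(\mathbf e\cdot\mathbf L)\Delta\rangle=0$ imposes two real linear conditions on $\mathbf e\in\mathbb R^3$. It therefore has a unit solution, which we take as the $z$ axis. Let $\Delta_t$ be $\Delta$ rotated about this axis by the angle $t$.

Since $F(\Delta_t)=F(\Delta)$ and $(1-B)\Delta=0$, Eq. (A4) gives
$$
\langle\Delta_t-\Delta,(1-B)(\Delta_t-\Delta)\rangle\le0 .
$$
Divide by $t^2$ and let $t\to0$. The vector $L_z\Delta$ is orthogonal to $\chi$ and has a nonpositive expectation of $1-B$, so it lies in $\mathcal K$.

Because $L_z$ is real, $L_z\Delta^*\in\mathcal K$ too. Thus $\mathcal K$ is invariant under these rotations, and $\Delta_t\perp\chi$ for all $t$. By (B1), $|\Delta_t|=|\Delta|$.

**Step 3: the winding number.** The function $U$ is now independent of $\varphi$. So $B$ commutes with rotations about $z$ and with the reflection $\varphi\to-\varphi$. The real simple eigenvector $\chi$ is invariant under these rotations.

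The bijection $\mathcal E\to\mathbb C^3$ of Step 1 intertwines them with the $l=1$ representation. Hence $\mathcal E$ carries the azimuthal numbers $0,\pm1$, and $\mathcal K$ is spanned by a function $\Phi=f(k_\perp,k_z)e^{i\varphi}$ and its conjugate.

Reflection followed by conjugation maps $\Phi$ to a multiple of itself, so $f$ can be chosen real. Oddness of $\Phi$ makes $f$ even in $k_z$. A combination $c_+\Phi+c_-\Phi^*$ has a modulus independent of $\varphi$ only if $c_+c_-=0$. Finally, $\Phi^*$ is $\Phi$ rotated by $\pi$ about the $x$ axis. Thus $\Delta$ is axial.

**Step 4: global minimality.** Write $\chi(\mathbf k)=X(k,k_z)$, where $X$ is odd in its second argument. Put $\chi_{\mathbf e}(\mathbf k)=X(k,\mathbf k\cdot\mathbf e)$.

For any $\Delta'\in\mathcal H$, the map $\mathbf e\mapsto\langle\chi_{\mathbf e},\Delta'\rangle$ from $S^2$ to $\mathbb C$ is continuous and odd. By Borsuk–Ulam it has a zero. A rotated copy of $\Delta'$ is therefore orthogonal to $\chi$, and (B1) gives $F(\Delta')\ge F(\Delta)$.

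In the case of equality, that copy lies in $\mathcal K$ and has modulus $|\Delta|$. By Step 3 it is a gauge transform of $\Delta$ or of $\Delta^*$. ∎

## C: The spectral condition for $R_ck_F\le1.2$ and $g\le10$

Let $\Delta$ be stable. Expand $\check\delta=\sum_{lm}a_{lm}(r)Y_{lm}(\hat r)/r$ over odd $l$. For each radial function $a$, set
$$
N[a]=\int_0^\infty\frac{|a|^2}{w}\,dr,\qquad d(k)=\int_0^\infty r\,j_l(kr)\,a(r)\,dr .
$$
Then $\|\delta\|^2=\sum N[a_{lm}]$. For a radial weight $h$,
$$
\int_{\mathbf k}h|\delta|^2=\frac2\pi\sum_{lm}\int_0^\infty k^2h\,|d_{lm}|^2dk,\qquad |d(k)|^2\le W_l(k,k)\,N[a].
$$
We write $\delta=\delta_p+\delta_h$ for the parts with $l=1$ and $l\ge3$. For $l\ge2$, the Weber–Schafheitlin integrals [14] give
$$
\begin{aligned}
\int_0^\infty\frac{j_l^2}{x^2}dx&=\frac{\pi}{(2l-1)(2l+1)(2l+3)},\\
\int_0^\infty\frac{j_l^2}{x^3}dx&=\frac1{3(l-1)l(l+1)(l+2)},\\
\int_0^\infty\frac{j_l^2}{x^4}dx&=\frac{3\pi}{(2l-3)(2l-1)(2l+1)(2l+3)(2l+5)}.
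\end{aligned}\tag{C1}
$$

**The case $\mu\le0$.** Let $c^2=2^{-1/3}$ and $\rho=c^2/(c^2+r^2)^2$. The ratio $w/\rho$ is largest at $r=c$, where it equals $8c^2/3<2.117$.

By stereographic projection to $S^3$, the problem $-\nabla^2\phi=\lambda\rho\phi$ has eigenvalues $(2j+1)(2j+3)$ with $j=l,l+1,\dots$. For $l\ge3$ they are at least 63. For $l=1$ the lowest is 15, with radial eigenfunction $\eta_0=r(c^2+r^2)^{-3/2}$, and the next is 35. Expanding in these eigenfunctions gives
$$
\int_{\mathbf k}\frac{|\delta_h|^2}{k^2}\le\frac{\|\delta_h\|^2}{29.7},\qquad \int_{\mathbf k}\frac{|\delta_p|^2}{k^2}\le\frac{\|\delta_p\|^2}{16.5}. \tag{C2}
$$
The second bound holds for $\delta\in\mathcal N$ with $\eta=\eta_0$. Since $U\le1/k^2$ when $\mu\le0$, condition (S) holds for $g\le16$.

**The case $\mu>0$.** By Eq. (A5), $k_\mu\le1.512$. Take $\eta=j_1(k_\mu r)$, so that $\mathcal N$ consists of the gaps whose $p$-wave part vanishes on the sphere $k=k_\mu$. We split momentum space at $\kappa=1.05\,k_\mu$ and make three estimates.

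*1. Higher waves outside $\kappa$.* Write
$$
\frac1\xi=\frac1{k^2}+\frac{\mu}{k^4}+\frac{\mu^2}{k^4\xi}.
$$
The first term is bounded by Eq. (C2). For the second, Eq. (C1) gives, for $l\ge3$,
$$
\frac2\pi\int_0^\infty\frac{W_l(k,k)}{k^2}dk\le\frac2{315}\int_0^\infty r^3w\,dr=\frac2{315}\cdot\frac{\pi}{3\sqrt3}<0.00384 .
$$
For the third, $w\le0.638\,r^{-5}$ gives $W_l(k,k)\le0.638\,k^2/360$, and $\int_\kappa^\infty dk/\xi=(\ln41)/2k_\mu$. Altogether,
$$
\int_{k>\kappa}\frac{|\delta_h|^2}{\xi}\le\Lambda_h\|\delta_h\|^2,\qquad \Lambda_h=\frac1{29.7}+0.00384\,k_\mu^2+0.0021\,k_\mu^3. \tag{C3}
$$

*2. Higher waves inside $\kappa$.* Here $U$ can be arbitrarily large, so we use stability. From $w\le r^{-6}$ and Eq. (C1), with $q=2l+1=7,11,15,\dots$,
$$
\sum_{l=3,5,\dots}(2l+1)W_l(k,k)\le\frac{\pi k^3}{4}\sum_q\Big[\frac1{q^2-16}-\frac1{q^2-4}\Big]=\frac{\pi k^3}{4}\Big[\frac5{84}-\frac1{20}\Big]=\frac{\pi k^3}{420}.
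$$
By Cauchy–Schwarz, $|\delta_h(\mathbf k)|^2\le4\pi(\pi k^3/420)\|\delta_h\|^2$.

Now sum Eq. (A3) over the three $p$-waves with $a=r^2e^{-3r^2/2}$. The Gaussian integrals give
$$
4\pi g\int_{\mathbf k}\tilde Uv\le1,\qquad v=\frac{|d|^2}{N[a]}=c_0k^2e^{-k^2/3},\qquad c_0=\frac{32\sqrt{3\pi}}{1593}\approx0.06167 .
$$
Let $\sigma$ be any lower bound on $4\pi\int_{k>\kappa}\tilde Uv$. Since $U\le2\tilde U$,
$$
g\int_{k<\kappa}U|\delta_h|^2\le\theta\,(1-g\sigma)\|\delta_h\|^2,\qquad \theta=2\max_{k\le\kappa}\frac{\pi k^3}{420\,v}=\frac{\pi\kappa e^{\kappa^2/3}}{210\,c_0}. \tag{C4}
$$

To find $\sigma$ we use Eq. (A2) and the bound on the density. The density carried by $k>\kappa$ is at most $(k_F^3-k_\mu^3/2)/6\pi^2$. Since $v/\xi$ decreases, $\int_{k>\kappa}(1-4n_{\mathbf k})_+v/\xi$ is smallest when $n_{\mathbf k}=1/4$ on a shell $\kappa<k<\kappa'$ and $n_{\mathbf k}=0$ beyond it. Here
$$
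\kappa'^3=\kappa^3+4k_F^3-2k_\mu^3\le6.912-0.8423\,k_\mu^3 .
$$
Use $k^4/\xi\ge k^2+\mu$ and the bound $\int_x^\infty e^{-t^2}dt\ge e^{-x^2}/(x+\sqrt{x^2+2})$ [14]. For any $\kappa_1\ge\kappa'$ we obtain
$$
\frac{2c_0}\pi\int_{\kappa_1}^\infty(k^2+\mu)e^{-k^2/3}dk\ \ge\ \frac{2c_0}\pi e^{-\kappa_1^2/3}\Big[\frac{3\kappa_1}2+\frac{3(\mu+3/2)}{\kappa_1+\sqrt{\kappa_1^2+6}}\Big], \tag{C5}
$$
and the right side is an admissible $\sigma$.

*3. The $p$-wave part.* Let $l=1$ and $d(k_\mu)=0$. We have $(d/k)'=-k^{-1}\int r^2j_2(kr)a\,dr$. With $w\le r^{-6}$ and Eq. (C1), this gives $|(d/k)'|^2\le\pi N[a]/(105k)$. Integrating from $k_\mu$,
$$
|d(k)|^2\le\frac{4\pi}{105}\,k^2\big(\sqrt k-\sqrt{k_\mu}\big)^2N[a].
$$
Put $x=k/k_\mu$ and use $(1+x)(1+\sqrt x)^2\ge8x$. Then
$$
\frac2\pi\,\frac{k^2|d|^2}{|\xi|}\,dk\le\frac{\mu^2N[a]}{105}\,x^3|1-x|\,dx .
$$
The integral of the right side is $\mu^2N[a]/2100$ over $x<1$, and less than $\mu^2N[a]/2000$ over $x<1.05$.

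Section D proves the same kind of bound with $\xi$ in place of $|\xi|$:
$$
\frac2\pi\int_0^\infty\frac{k^2|d|^2}{\xi}\,dk\le\frac{N[a]}{11}\qquad\text{if }0<\mu\le2.3\text{ and }d(k_\mu)=0. \tag{C6}
$$
Since $1/|\xi|=1/\xi+2\cdot\mathbf 1_{\xi<0}/|\xi|$, it follows that on $\mathcal N$
$$
\int_{\mathbf k}\frac{|\delta_p|^2}{|\xi|}\le\Lambda_p\|\delta_p\|^2,\qquad \int_{k<\kappa}\frac{|\delta_p|^2}{|\xi|}\le J\|\delta_p\|^2, \tag{C7}
$$
with $\Lambda_p=1/11+\mu^2/1050$ and $J=\mu^2/2000$.

**Combining the estimates.** Outside $\kappa$ we use $U\le1/\xi$ and the orthogonality of $\delta_p$ and $\delta_h$ on spheres. Inside we use $U\le1/|\xi|$ for $\delta_p$, and Cauchy–Schwarz for the cross term. With $\Theta=\theta(1-g\sigma)$,
$$
b(\delta)\le g\Lambda_p\|\delta_p\|^2+(g\Lambda_h+\Theta)\|\delta_h\|^2+2\sqrt{gJ\Theta}\,\|\delta_p\|\|\delta_h\| .
$$
Condition (S) therefore holds if $g\Lambda_p<1$ and
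$$
Z(g)\equiv g\Lambda_h+\theta(1-g\sigma)\Big(1+\frac{gJ}{1-g\Lambda_p}\Big)<1. \tag{C8}
$$
The table lists the constants, each rounded in the unfavorable direction.

| Range | $\Lambda_h$ | $\theta$ | $\kappa_1$ | $\sigma$ | $\Lambda_p$ | $J$ | $Z(10)$ |
|---|---|---|---|---|---|---|---|
| $0<k_\mu\le1.35$ | 0.046 | 0.68 | 1.905 | 0.043 | 0.0941 | 0.0017 | $<0.96$ |
| $1.35\le k_\mu\le1.512$ | 0.050 | 0.90 | 1.692 | 0.070 | 0.0959 | 0.0027 | $<0.95$ |

In both rows $\sigma<\Lambda_p<1/10$, so $(1-g\sigma)/(1-g\Lambda_p)$ increases on $0\le g\le10$. Hence $Z$ lies below the straight line from $Z(0)=\theta$ to $Z(10)$, and Eq. (C8) holds throughout. With Secs. A and B, this proves part (ii). ∎

For use in Sec. E, note that the first row with $\sigma=0$ gives $Z<1$ for $g\le1$. In that case no assumption on the density is needed.

## D: Bound on the $p$-wave phase shift

We prove Eq. (C6). In this section $k=k_\mu$. Let
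$$
\hat\jmath(x)=\frac{\sin x}{x}-\cos x,\qquad \hat n(x)=\frac{\cos x}{x}+\sin x .
$$
The left side of Eq. (C6) is $\int a^*Ga\,dr$, where $G(r,r')=\hat\jmath(kr_<)\hat n(kr_>)/k$ is the principal-value Green function of $-\partial_r^2+2/r^2-\mu$. Since $|G|\le Cr_<$, the operator $\sqrt w\,G\sqrt w$ is Hilbert–Schmidt.

Suppose Eq. (C6) fails. The constrained supremum is then attained by a real $a$ and equals $1/g'$ with $0<g'<11$. The function $Y=a/w$ satisfies $Y=g'Ga+c_1\hat\jmath(kr)$, with a Lagrange multiplier $c_1$. It is therefore a regular solution of
$$
-Y''+\frac{2}{r^2}Y=(\mu+g'w)Y .
$$
The constraint $\int\hat\jmath(kr)a\,dr=0$ makes $Ga$ vanish at infinity. The phase shift of $Y$ must then be a multiple of $\pi$. We show that it lies strictly between 0 and $\pi$.

Let $\vartheta=kr-\arctan kr$ be the free phase, and put $p=\vartheta'=k^3r^2/(1+k^2r^2)$. The phase $z(r)$ of $Y$ obeys the variable-phase equation [15]
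$$
z'=p+\frac{g'w}{p}\sin^2z,\qquad z(0)=0. \tag{D1}
$$
The zeros of $Y$ are the points where $z\in\pi\mathbb Z$. The difference $z-\vartheta$ increases from 0 to the phase shift, which is thus positive. We treat the core and the tail separately, dividing them at $r_0^2=12/7$.

**The core.** Put $x=r^2$. The function
$$
Y_0=r^2e^{-1.2x}\,{}_1F_1\big(-\tfrac13;\tfrac52;2.4x\big)
$$
solves $-Y_0''+2Y_0/r^2=(15.2-5.76x)Y_0$.

All terms of the hypergeometric series after the leading 1 are negative. For $x\le12/7$, the first two are at most $0.5486$ and $0.2150$ in size. The ratio of successive terms is
$$
\frac{2.4x\,(n-\frac13)}{(n+\frac52)(n+1)}\le\frac{2.4x}{8}\le0.5143 .
$$
Their total size is at most $0.5486+0.2150/0.4857<1$, so $Y_0>0$ on $(0,r_0]$.

We also have $11/(1+x^3)\le12.9-5.76x$ on $[0,12/7]$. For $x\le0.8$ this follows from $1.9-5.76x+8.29x^3>0.05$. On $[0.8,12/7]$ the left side is convex, and the inequality holds at both ends.

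Hence $\mu+g'w\le15.2-5.76x$. By Sturm comparison, $Y$ has no zero in $(0,r_0]$, so $z(r_0)<\pi$.

**The tail.** For $r\ge r_0$, define
$$
\tau=(r_0/r)^4,\qquad \zeta=(1-\tau)(1-\tau/4),\qquad \bar z=\pi+\vartheta\zeta .
$$
We claim that $\bar z$ is a supersolution of Eq. (D1). Since $15r_0^4/4>11$, we have $g'w\le15\tau/4r^2$. Also
$$
\sin^2\bar z\le\vartheta^2\zeta^2,\qquad \zeta'=\frac{\tau(5-2\tau)}{r},\qquad 1-\zeta=\frac{\tau(5-\tau)}{4}.
$$
With $s=3\vartheta/(rp)$, it therefore suffices to show
$$
5-2\tau\ \ge\ \frac{3(5-\tau)}{4s}+\frac54\,s\,\zeta^2. \tag{D2}
$$

The function $p$ increases and $p/r^2$ decreases, so $rp/3\le\vartheta\le rp$. Thus $1\le s\le3$. The right side of Eq. (D2) is convex in $s$, so only the endpoints need checking. At $s=1$ the inequality reads $\zeta^2\le1-\tau$. At $s=3$ it reads $\zeta^2\le1-7\tau/15$. Both hold.

Now $z(r_0)<\pi=\bar z(r_0)$ and $\int_{r_0}^\infty(w/p)\,dr<\infty$. By Gronwall's inequality, $\bar z-z$ stays above a positive constant. Since $\bar z-\vartheta\to\pi$, the phase shift is less than $\pi$. This contradiction proves Eq. (C6). ∎

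## E: Weak coupling at arbitrary density

We prove part (iii). By Eq. (A5) and the last remark of Sec. C, it suffices to treat $1\le\mu\le2^{2/3}K^2$. Let $\Delta\ne0$ be stable and let $g$ be small. Constants $C$ depend only on $K$. The reduction to the Fermi sphere is standard [16]. The additional task is to control the anisotropy of $U$ uniformly in $T$.

From $\|\Delta\|^2=b(\Delta)$ and $U\le\min(1/|\Delta|,1/|\xi|)$ we get $\|\Delta\|^2\le Cg\|\Delta\|+g\|\Delta\|^2$. Hence
$$
D\equiv\sup|\Delta|\le C\|\Delta\|\le Cg\le1 .
$$
Let $U_0=u(\xi^2+D^2)$. This function is isotropic, and $U_0\le U$. Let $b_0$ be the form (4) with $U_0$ in place of $U$.

Because $U_0\le1/|\xi|$ and elements of $\mathcal H$ are bounded and Lipschitz,
$$
b_0(\delta)=\frac{\Lambda}{W_1(k_\mu,k_\mu)}\sum_{lm}|d_{lm}(k_\mu)|^2+O(g)\|\delta\|^2, \tag{E1}
$$
where $\Lambda=4\pi g\,W_1(k_\mu,k_\mu)\int_{|\xi|<1/2}U_0$. The nonzero eigenvalues of the first term are $\Lambda W_l/W_1$, with the kernels evaluated at $k=k'=k_\mu$. By Eq. (5) the largest is $\Lambda$. Its unit eigenvectors $\phi_m$ have $\check\phi_m\propto w\,j_1(k_\mu r)Y_{1m}$.

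**Lower bound on $\Lambda$.** Equation (A1) says $(u^{-2})'\le1$, which gives $U-U_0\le D^2UU_0^2$. Since $U|\Delta|\le1$,
$$
b(\Delta)-b_0(\Delta)\le g\int_{\mathbf k}\frac{D^3}{\xi^2+D^2}\le CgD^2\le Cg\|\Delta\|^2 .
$$
Together with $b(\Delta)=\|\Delta\|^2$, this shows $\Lambda\ge1-Cg$.

**The anisotropy.** We have the pointwise bound
$$
U-U_0\le3(\tilde U-U_0)+96D^2U_0^3. \tag{E2}
$$
If $U\ge4U_0$, it follows from $\tilde U\ge U/2$. Otherwise it follows from $U-\tilde U\le D^2U^3/2\le32D^2U_0^3$.

Since $\int_{\mathbf k}D^2U_0^3\le C$, Eqs. (A3), (E1) and (E2) give
$$
0\le b(\phi_m)-b_0(\phi_m)\le3(1-\Lambda)+Cg\le Cg .
$$
In particular, $\Lambda\le1+Cg$.

The radial function $\sum_m|\phi_m|^2$ is at least $1/C$ on a shell $|\xi|<1/C$. Hence $g\int(U-U_0)\le Cg$ over that shell. Outside it, $U\le C$. It follows that $b-b_0\le Cg\|\cdot\|^2$ on all of $\mathcal H$.

On $\mathcal N$ with $\eta=j_1(k_\mu r)$, we therefore have
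$$
b(\delta)\le\Big[\frac{W_3(k_\mu,k_\mu)}{W_1(k_\mu,k_\mu)}+Cg\Big]\|\delta\|^2 .
$$
By Eq. (5) and continuity, the ratio is bounded away from 1 on the compact range of $\mu$. Condition (S) thus holds for $g\le g_0(K)$ and all $T$. With Secs. A and B, this proves part (iii). ∎
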